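\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator*{\Ave}{Ave}

\title[Sch\"utt's embedding theorem]{A short proof of Sch\"utt's theorem on the embedding of 2-concave Orlicz spaces into $L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sch\"utt found an explicit sequence $a_1,\dots,a_n$ for which
\[
\Ave_\pi\Big(\sum_{i=1}^n|x_ia_{\pi(i)}|^2\Big)^{1/2}
\]
is equivalent to a prescribed 2-concave Orlicz norm. We prove this directly from the inequalities of Cauchy--Schwarz and Jensen. No combinatorial rearrangement inequality is used, smoothness is not needed, and the constants are $1/2$ and $\sqrt2$.
\end{abstract}

\maketitle

By an Orlicz function we mean an even convex function $M\colon\R\to\R$ that vanishes at $0$ and nowhere else. We call $M$ (strictly) 2-concave if $u\mapsto M(\sqrt u)$ is (strictly) concave on $[0,\infty)$. The dual function and the Orlicz norm are
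\[
M^*(y)=\sup_{v>0}\,\big(v|y|-M(v)\big),\qquad
\|x\|_M=\sup\Big\{\sum_i x_iy_i:\ \sum_i M^*(y_i)\le1\Big\},
\]
and $\ell^M$ is the space of sequences of finite norm. Whenever we write ${M^*}^{-1}$, it is understood that $M^*$ maps some interval $[0,y_0]$ bijectively onto $[0,1]$. The inverse is then continuous, increasing and concave. Substituting $t_i=M^*(y_i)$, we have for $x\in\R^n$
\begin{equation}\label{norm}
\|x\|_M=\sup\Big\{\sum_{i=1}^n|x_i|\,{M^*}^{-1}(t_i):\ t_i>0,\ \sum_{i=1}^nt_i\le1\Big\}.
\end{equation}
For $a,x\in\R^n$ we put
\[
A_a(x)=\Ave_\pi\Big(\sum_{i=1}^n|x_ia_{\pi(i)}|^2\Big)^{1/2},
\]
where $\pi$ runs through all permutations of $\{1,\dots,n\}$.

That $\ell^M$ embeds into $L^1$ for 2-concave $M$ is due to Bretagnolle and Dacunha-Castelle \cite{BD}. Kwapie\'n and Sch\"utt \cite{KS1,KS2} studied such embeddings through the averages $A_a$. The next statement is Theorem~1 of \cite{S}, with better constants.

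\begin{theorem}\label{t1}
Let $a_1\ge\dots\ge a_n>0$. Let $M$ be an Orlicz function such that
\[
{M^*}^{-1}\Big(\frac ln\Big)=\frac1n\bigg(\Big(\sum_{j=1}^la_j\Big)^2+l\sum_{j=l+1}^na_j^2\bigg)^{1/2},\qquad l=0,\dots,n,
\]
and ${M^*}^{-1}$ is affine between these points. Then
\[
\tfrac12\|x\|_M\le A_a(x)\le2\sqrt2\,\|x\|_M\qquad(x\in\R^n).
\]
\end{theorem}

The main result of \cite{S} goes in the other direction: it produces $a$ from $M$. We state it with a Stieltjes integral, so that it needs no smoothness. Below, $H'$ is the right derivative of $H$ on $(0,1)$ and the left derivative at $1$. The concavity of $H$ and the monotonicity of $r$ are checked in the proof.

\begin{theorem}\label{t2}
Let $M$ be a 2-concave Orlicz function such that $M^*$ maps $[0,1]$ bijectively onto itself, and let $H=({M^*}^{-1})^2$. Put $r(0)=0$, $r(1)=1$ and
\begin{equation}\label{rf}
r(t)=\sqrt{H(t)-tH'(t)},\qquad f(t)=\int_{(t,1]}\frac{dr(s)}s\qquad(0<t<1).
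\end{equation}
Then the numbers
\begin{equation}\label{a}
a_j=n\int_{(j-1)/n}^{j/n}f(t)\,dt,\qquad j=1,\dots,n,
\end{equation}
satisfy
\[
\tfrac12\|x\|_M\le A_a(x)\le\sqrt2\,\|x\|_M\qquad(x\in\R^n).
\]
If $M$ is strictly 2-concave and $H'$ is locally absolutely continuous on $(0,1]$, in particular if $H$ is twice differentiable there, then
\begin{equation}\label{schuett}
f(t)=-\frac12\int_t^1\frac{H''(s)}{\sqrt{H(s)-sH'(s)}}\,ds+1-\sqrt{1-H'(1)}.
\end{equation}
\end{theorem}

Formulas \eqref{a} and \eqref{schuett} define the sequence of \cite[Theorem~2]{S}. That theorem assumes $M$ strictly convex, twice differentiable and strictly 2-concave with $M^*(1)=1$, and its formula presupposes that ${M^*}^{-1}$ and $H''$ exist. So it is contained in Theorem~\ref{t2}. (In display (3) of \cite{S} the factor $-\frac12$ is printed before the outer integral. It belongs to the inner integral only, as in display (5) and in the proof there.)

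\begin{corollary}\label{c3}
For every 2-concave Orlicz function $M$ the space $\ell^M$ embeds isomorphically into $L^1$. For $M$ as in Theorem~\ref{t2} there is an embedding of distortion at most $2$.
\end{corollary}

The proof in \cite{S} introduces a second permutation to turn the Euclidean norm into a maximum. It then applies three lemmas from \cite{KS1,KS2}, among them rearrangement inequalities for arrays with two and three indices, and compares $M$ with an auxiliary Orlicz function. Lechner, Passenbrunner and Prochno \cite{LPP} later derived the Kwapie\'n--Sch\"utt estimate for $\ell^p$-averages from bounds on order statistics and real interpolation. For independent random variables in place of permutations, Alonso-Guti\'errez, Christensen, Passenbrunner and Prochno \cite{ACPP} obtained a simpler generating formula. They assume $M'''\le0$ and rely on a theorem of Gordon, Litvak, Sch\"utt and Werner on expected maxima. For matrices without large entries, a short lower bound by second moments is given in \cite[Section~3]{NPS}.

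Here the estimates in both theorems come from Lemma~\ref{l4}, which compares $A_a$ with the supremum \eqref{norm} directly. Its main point is the lower estimate. One test vector deals at once with the large entries, the small entries and the passage from $f$ to $a$.

Several ingredients are borrowed. The function $h$ below is the one used in \cite{S}; up to constants it is Holmstedt's expression \cite{H} for the $K$-functional of $f$ in $(L^1,L^2)$ at $\sqrt t$. The splitting into an $\ell^1$-part and an $\ell^2$-part in the upper estimate goes back to \cite{KS1}. Dividing by a random sum and conditioning on one of its terms is the device behind de Caen's lower bound for the probability of a union \cite{dC}. No result of the papers cited is used in the proofs.

For a positive, nonincreasing, integrable function $f$ on $(0,1)$ and $0<t\le1$ we write
\[
F(t)=\int_0^tf,\qquad T(t)=\int_t^1f^2,\qquad h(t)=\sqrt{F(t)^2+tT(t)}.
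\]
Since $tf(s)\le F(t)$ for $s>t$, we have $h(t)^2\le F(t)F(1)$, so $h$ is bounded.

\begin{lemma}\label{l4}
Let $f$ be positive, nonincreasing and integrable on $(0,1)$. Define $a$ by \eqref{a}, and let
\[
N(x)=\sup\Big\{\sum_{i=1}^n|x_i|\,h(t_i):\ t_i>0,\ \sum_{i=1}^nt_i\le1\Big\}.
\]
Then $\frac12N(x)\le A_a(x)\le\sqrt2\,N(x)$ for all $x\in\R^n$.
\end{lemma}

\begin{proof}
By symmetry and continuity we may assume that all $x_i>0$. We regard $\pi$ as a uniformly distributed random permutation.

\emph{Lower estimate.} Fix $t_i>0$ with $\sum t_i\le1$, and put
\[
g_i(s)=\frac1{h(t_i)}
\begin{cases}
F(t_i),&0\le s\le t_i,\\
t_if(s),&t_i<s<1.
\end{cases}
\]
Then $g_i$ is nonincreasing, and by the definition of $h$
\begin{equation}\label{g}
0<g_i\le1,\qquad\int_0^1fg_i=h(t_i),\qquad\int_0^1g_i^2=t_i.
\end{equation}
Let $b_{ij}=g_i(\frac{j-1}n)$. This number is an upper bound for $g_i$ to the right of $\frac{j-1}n$ and a lower bound to the left. Hence
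\[
\frac1n\sum_{j=1}^na_jb_{ij}\ge h(t_i),\qquad
\sum_{j=1}^nb_{ij}^2\le b_{i1}^2+n\int_0^1g_i^2\le1+nt_i.
\]
Let $G=(\sum_kb_{k\pi(k)}^2)^{1/2}$. Given $\pi(i)=j$, each $\pi(k)$ with $k\ne i$ is uniform on the other $n-1$ values. So for $n\ge2$
\[
\E\big(G^2\mid\pi(i)=j\big)\le1+\frac1{n-1}\sum_{k\ne i}(1+nt_k)\le2+\frac n{n-1}\le4,
\]
while $G\le1$ for $n=1$. Jensen's inequality for $u\mapsto u^{-1/2}$ gives $\E(G^{-1}\mid\pi(i)=j)\ge\frac12$. By the Cauchy--Schwarz inequality,
\begin{align*}
A_a(x)&\ge\E\Big(\frac1G\sum_ix_ia_{\pi(i)}b_{i\pi(i)}\Big)\\
&=\frac1n\sum_{i,j}x_ia_jb_{ij}\,\E\big(G^{-1}\mid\pi(i)=j\big)
\ \ge\ \frac12\sum_ix_ih(t_i).
\end{align*}

\emph{Upper estimate.} On $(0,1]$ the function $T(t)/t$ decreases strictly and continuously from $\infty$ to $0$. So for $\lambda\ge0$ the equation $x_i^2T(t_i)=\lambda^2t_i$ has a unique solution $t_i\in(0,1]$. It is continuous in $\lambda$, equals $1$ at $\lambda=0$, and tends to $0$ as $\lambda\to\infty$. Choose $\lambda$ so that $\sum t_i=1$. Then
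\begin{equation}\label{balance}
\Big(\sum_ix_i^2T(t_i)\Big)^{1/2}=\lambda=\sum_ix_i\sqrt{t_iT(t_i)}.
\end{equation}
Let $V$ be uniform on $(0,1)$ and independent of $\pi$, and put $U_i=(\pi(i)-V)/n$. Each $U_i$ is uniform on $(0,1)$, and $\E(f(U_i)\mid\pi)=a_{\pi(i)}$. By convexity of the Euclidean norm,
\[
A_a(x)\le\E\big\|(x_if(U_i))_i\big\|_2 .
\]
We estimate the coordinates with $U_i\le t_i$ by their sum and apply Jensen's inequality to the others. With \eqref{balance} this gives
\begin{equation}\label{upper}
\begin{aligned}
\E\big\|(x_if(U_i))_i\big\|_2
&\le\sum_ix_iF(t_i)+\Big(\sum_ix_i^2T(t_i)\Big)^{1/2}\\
&=\sum_ix_i\Big(F(t_i)+\sqrt{t_iT(t_i)}\Big)\le\sqrt2\sum_ix_ih(t_i).
\end{aligned}
\end{equation}
The last expression is at most $\sqrt2\,N(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Let $f=a_j$ on $(\frac{j-1}n,\frac jn]$, put $h(0)=0$, and write $m={M^*}^{-1}$. Then $h=m$ at the points $l/n$. Between two consecutive points $F$ has slope $a_j$ and $T$ has slope $-a_j^2$, so the quadratic terms in $h^2=F^2+tT$ cancel. Thus $h$ is concave and monotone on each of these intervals. Since $m$ is affine on them, and is increasing and concave on $[0,1]$,
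\[
m(t)\le h(t)\le m\Big(\frac{\lceil nt\rceil}n\Big)\le2m\Big(\frac{\lceil nt\rceil}{2n}\Big).
\]
If $\sum t_i\le1$, then $\sum\lceil nt_i\rceil\le2n$. So \eqref{norm} yields $\|x\|_M\le N(x)\le2\|x\|_M$, and Lemma~\ref{l4} applies.
\end{proof}

For Theorem~\ref{t2} we need an $f$ with $h={M^*}^{-1}$. This inversion, and the differential identity on which it rests, are due to Sch\"utt \cite[Lemma~7]{S}. In the proof below, Fubini's theorem replaces his analysis of the limits at $0$.

\begin{lemma}\label{l5}
Let $H$ be a concave increasing bijection of $[0,1]$, and define $r$ and $f$ as in Theorem~\ref{t2}. Then $f$ is positive, nonincreasing and integrable on $(0,1)$, and $h^2=H$.
\end{lemma}

\begin{proof}
For $0<t<1$ the number $H(t)-tH'(t)$ is the value at $0$ of the right tangent to $H$ at $t$. It is therefore nondecreasing and right-continuous in $t$, and it lies between $0$ and $H(t)<1$. So $dr$ is a probability measure on $(0,1]$ that charges every interval $(t,1]$. Hence $f$ is positive and nonincreasing. By Fubini's theorem $F(t)=\int\min(1,t/s)\,dr(s)$, that is,
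\[
F(1)=1,\qquad F(t)=r(t)+tf(t)\quad(0<t<1).
\]
The functions $h(t)^2/t$ and $H(t)/t$ are locally Lipschitz on $(0,1]$ and equal $1$ at $t=1$. They coincide because, almost everywhere,
\[
\Big(\frac{F^2}t+T\Big)'=-\frac{(F-tf)^2}{t^2}=-\frac{r^2}{t^2}=\Big(\frac Ht\Big)'.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
On $(0,\infty)$ the concave, strictly increasing function $M(\sqrt u)$ is the infimum of its supporting lines $\alpha+\beta u$, and these have $\beta>0$. Hence
\[
M^*(\sqrt w)=\sup_{\alpha,\beta}\,\sup_{v>0}\,\big(v\sqrt w-\alpha-\beta v^2\big)=\sup_{\alpha,\beta}\Big(\frac w{4\beta}-\alpha\Big)
\]
is convex in $w$, and its inverse $H$ is concave. By Lemma~\ref{l5} we have $h={M^*}^{-1}$, so $N=\|\cdot\|_M$ by \eqref{norm}. The two inequalities are now those of Lemma~\ref{l4}.

It remains to identify $f$ with \eqref{schuett} under the additional hypotheses. If $r$ vanished at a point of $(0,1)$, then $H$ would be linear near $0$. Then $M^*$, and hence $M$, would be quadratic near $0$, contrary to strict 2-concavity. So $r>0$, and $dr(s)=-sH''(s)\,ds/(2r(s))$ on $(0,1)$. The mass of $dr$ at $1$ is $1-\sqrt{1-H'(1)}$. Substituting in \eqref{rf} gives \eqref{schuett}.
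\end{proof}

\begin{proof}[Proof of Corollary~\ref{c3}]
First let $M$ and $f$ be as in Theorem~\ref{t2}, and let $U_1,U_2,\dots$ be independent and uniform on $(0,1)$. The estimate \eqref{upper} used only the distribution of each $U_i$, so it still holds. For the lower estimate take $G=(\sum_{k\le n}g_k(U_k)^2)^{1/2}$. By \eqref{g} we have $\E(G^2\mid U_i)\le2$, and as before
\[
\E\big\|(x_if(U_i))_{i\le n}\big\|_2\ge\sum_i|x_i|\,\E\frac{f(U_i)g_i(U_i)}G\ge\frac1{\sqrt2}\sum_i|x_i|\,h(t_i).
\]
Let $\gamma_i$ be independent standard Gaussian variables, independent of the $U_i$. Then
\[
\sqrt{\frac\pi2}\;\E\Big|\sum_{i=1}^nx_i\gamma_if(U_i)\Big|=\E\big\|(x_if(U_i))_{i\le n}\big\|_2,
\]
and the right side lies between $\|x\|_M/\sqrt2$ and $\sqrt2\,\|x\|_M$. Since $M(2v)\le4M(v)$, the finitely supported sequences are dense in $\ell^M$. So $e_i\mapsto\gamma_if(U_i)$ extends to an embedding of distortion at most $2$.

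Now let $M$ be any 2-concave Orlicz function. If $M'(0+)>0$, then $\ell^M=\ell^1$, which embeds into $L^1$. Otherwise we replace $M$ by the 2-concave function $M(v)+v^2$. This only changes the norm to an equivalent one, because $v^2\le M(v)/M(1)$ on $[0,1]$. The new dual function is finite everywhere and positive off $0$. After a dilation of the variable, the first case applies.
\end{proof}

\begin{thebibliography}{ACPP}

\bibitem[ACPP]{ACPP} D. Alonso-Guti\'errez, S. Christensen, M. Passenbrunner and J. Prochno, \emph{On the distribution of random variables corresponding to Musielak--Orlicz norms}, arXiv:1305.1442.

\bibitem[B--D]{BD} J. Bretagnolle and D. Dacunha-Castelle, \emph{Application de l'\'etude de certaines formes lin\'eaires al\'eatoires au plongement d'espaces de Banach dans des espaces $L^p$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{2} (1969), 437--480.

\bibitem[dC]{dC} D. de Caen, \emph{A lower bound on the probability of a union}, Discrete Math. \textbf{169} (1997), 217--220.

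\bibitem[H]{H} T. Holmstedt, \emph{Interpolation of quasi-normed spaces}, Math. Scand. \textbf{26} (1970), 177--199.

\bibitem[K--S 1]{KS1} S. Kwapie\'n and C. Sch\"utt, \emph{Some combinatorial and probabilistic inequalities and their application to Banach space theory}, Studia Math. \textbf{82} (1985), 91--106.

\bibitem[K--S 2]{KS2} S. Kwapie\'n and C. Sch\"utt, \emph{Some combinatorial and probabilistic inequalities and their application to Banach space theory II}, Studia Math. \textbf{95} (1989), 141--154.

\bibitem[LPP]{LPP} R. Lechner, M. Passenbrunner and J. Prochno, \emph{Uniform estimates for averages of order statistics of matrices}, arXiv:1411.6879.

\bibitem[NPS]{NPS} D. N\'u\~nez-Alarc\'on, D. M. Pellegrino and D. M. Serrano-Rodr\'iguez, \emph{Asymptotic projection constants of Lorentz sequence spaces}, arXiv:2611.36729.

\bibitem[S]{S} C. Sch\"utt, \emph{On the embedding of 2-concave Orlicz spaces into $L^1$}, Studia Math. \textbf{113} (1995), 73--80; arXiv:math/9402204.

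\end{thebibliography}

\end{document}
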